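# The law of series holds almost surely, and its limit laws are the Cox processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an ergodic process of positive entropy on a finite alphabet, or on a countable alphabet of finite entropy. We prove that for almost every $x$, every limit of the normalized process of visits to the cylinder $x[0,n)$ is a Cox process directed by a stationary random measure of intensity at most 1. In particular, the domination of hitting time laws by $1-e^{-t}$, proved in measure by Downarowicz and Lacroix, holds almost surely. This answers a question of theirs. The description is exact, since a single process on four symbols has all these Cox processes as limits. The limits attainable along the full sequence of lengths are precisely the mixed Poisson processes.

## Introduction

In an independent process, the occurrences of a typical long block are close to a Poisson process. Downarowicz and Lacroix [D-L1], [D-L2] discovered that positive entropy alone restricts the deviations from this pattern: occurrences may attract each other, but they cannot noticeably repel. They proved that the $n$-blocks whose normalized hitting time distribution exceeds $1-e^{-t}$ by a fixed $\epsilon$ have joint measure tending to zero. This is the *ergodic law of series*; see also [D, Chapter 5].

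That theorem leaves two things undecided. First, it is a statement in measure, and it gives an almost sure statement only along sparse subsequences of lengths. Question 2 of [D-L1] asks whether the inequality holds almost surely along all lengths. Second, it is an inequality for the first visit, and does not say which laws actually occur.

Later work has described the limits in particular classes of processes. Strong attracting along a subsequence is typical among partitions [D-L2]. In $\alpha$-mixing processes the limit is exponential ([G-K1], [A-S]), and this can also happen in zero entropy [G-K2]. For rank one systems, every law allowed by elementary constraints occurs along subsequences [C-K]. Pène and Saussol [P-S] found non-Poisson limit processes for small balls under $T,T^{-1}$ transformations. We know of no improvement of the general theorem for positive entropy.

This paper settles both points. We answer Question 2 affirmatively, and we determine all limit laws of the whole process of visits, both along subsequences and along the full sequence. We also answer Question 1 of [D-L1], on the speed of decay of repelling, in the negative.

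Two ideas come from [D-L1]. The visits to a long block are viewed as a random selection among the visits to a shorter one, and this is justified by conditioning on most, but not all, of the remaining coordinates. The main new ingredient is an entropy estimate which is summable over scales. It uses a random ordering of coordinates, a device going back to Kieffer [Ki]. The passage from thinning to Cox processes is classical ([Me], [Ka]).

## Rigorous definitions and statements

Let $(\mathcal P^{\mathbb Z},\mu,\sigma)$ be an ergodic process, where $\mathcal P$ is finite or countable and $H(\mathcal P)<\infty$. Let $h$ be its entropy. We identify blocks with their cylinders and write $\mu_B$ for the conditional measure on $B$.

For $\mu(B)>0$, the *normalized process of visits* to $B$ is the point process on $\mathbb R$ given by
$$\xi_B(y)=\sum_{i\in\mathbb Z}1_B(\sigma^iy)\,\delta_{i\mu(B)},$$
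where $y$ has distribution $\mu$. Its law is denoted by $\Pi_B$. The distribution function of the normalized hitting time is
$$\tilde F_B(t)=\mu\{\xi_B(0,t]>0\}.$$
For $B=x[0,n)$ we write $\Pi_{x,n}$ and $\tilde F_{x,n}$.

We say that $B$ *repels with intensity* $\epsilon$ if $\tilde F_B(t)\ge 1-e^{-t}+\epsilon$ for some $t$. This is the definition in [D-L2]. The one in [D-L1] uses a function that differs from $\tilde F_B$ by at most $\mu(B)$.

**Definition 1.** For a random locally finite measure $\Lambda$ on $\mathbb R$, let $\mathrm{Cox}(\Lambda)$ be the law of the point process which, given $\Lambda$, is Poisson with mean measure $\Lambda$. Let $\mathfrak C$ be the set of laws $\mathrm{Cox}(\Lambda)$ with $\Lambda$ stationary and $\mathbb E\Lambda(0,1]\le1$. If $\Lambda=Z\,dt$ for a random variable $Z\ge0$, the law is called *mixed Poisson*.

**Theorem 1.** *If $h>0$, then for almost every $x$ the sequence $(\Pi_{x,n})$ is relatively compact and all its limit points belong to $\mathfrak C$. Every limit point of $(\tilde F_{x,n})$ then has the form*
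$$\tilde F(t)=1-\mathbb E\,e^{-\Lambda(0,t]}\tag{1}$$
*with $\Lambda$ as in Definition 1. In particular, for almost every $x$ and every $\epsilon>0$, only finitely many of the blocks $x[0,n)$ repel with intensity $\epsilon$.*

**Theorem 2.** *There is an ergodic process of positive entropy on four symbols with the following properties. For every $\Pi\in\mathfrak C$ there is a sequence $(n_k)$ such that $\Pi_{x,n_k}\to\Pi$ almost surely. For almost every $x$, the set of limit points of $(\Pi_{x,n})$ equals $\mathfrak C$.*

**Theorem 3.**

1. *Let $h>0$. Suppose that $\tilde F_{x,n}$ converges pointwise as $n\to\infty$, for all $x$ in a set of positive measure. Then there is a random variable $Z\ge0$ with $\mathbb EZ\le1$ such that $\Pi_{x,n}\to\mathrm{Cox}(Z\,dt)$ for almost every $x$. Thus $\tilde F_{x,n}(t)\to1-\mathbb Ee^{-Zt}$.*
2. *Every $Z\ge0$ with $\mathbb EZ\le1$ arises in this way from a process on four symbols isomorphic to a Bernoulli shift.*

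## Interpretation and its limits

A Cox process consists of purely random signals whose rate is set by an environment. Theorem 1 says that, in positive entropy, a fluctuating rate is the only possible source of bias for long blocks. Series are the periods of high rate, and the absence of repelling is Jensen's inequality applied to (1). The mean rate may be less than 1, because occurrences can escape into very rare and very dense clusters. By Theorem 2, no further restriction holds in general. By Theorem 3, a limit along all lengths requires a rate that is constant on the time scale of observation.

Theorem 1 cannot be obtained by improving the rate in the theorem of [D-L1] and applying the Borel–Cantelli lemma. The measure of the repelling $n$-blocks can decay arbitrarily slowly along a subsequence, and need not be summable (Example 3). Our proof uses the fact that the blocks $x[0,n)$ share an endpoint. We make no almost sure claim for blocks growing in both directions.

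## Notation and preliminary facts

Logarithms are natural. For $S\subset\mathbb Z$, let $y_S$ be the restriction of $y$ to $S$, and let $\mu(a\mid y_S)$ be the conditional probability that $y_0=a$. The numbers
$$h_n=H(y_0\mid y_{[1,n]})$$
decrease to $h$, and $H(y_{[0,n)})=h_0+\dots+h_{n-1}\ge nh_n$.

By martingale convergence,
$$g(x)=\lim_n\frac{\mu(x[0,n))}{\mu(x[1,n))}$$
exists and is positive almost everywhere. It is the conditional probability of the symbol $x_0$ given $x_{[1,\infty)}$, and $\int-\log g\,d\mu=h$. Put $p_j(x)=\prod_{k=0}^{j-1}g(\sigma^kx)$. For almost every $x$,
$$-\tfrac1j\log p_j(x)\to h,\qquad-\tfrac1j\log p_j(\sigma^{-j}x)\to h,\qquad-\tfrac1n\log\mu(x[0,n))\to h.\tag{2}$$
The first two limits follow from the ergodic theorem. The third is the Shannon–McMillan–Breiman theorem (see [Ch] for countable alphabets).

A *test function* is a continuous, compactly supported $u:\mathbb R\to[0,1)$. For a point process $\xi$ with law $\Pi$, put $G_\Pi(u)=\mathbb E\prod_{t\in\xi}(1-u(t))$, counting multiplicities. Then $G_{\mathrm{Cox}(\Lambda)}(u)=\mathbb Ee^{-\Lambda(u)}$.

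**Fact 1** ([Ka, Chapter 4]). *Convergence in law of random measures, in the vague topology, is metrizable. It is equivalent to convergence in law of the integrals of each test function. For point processes it is also equivalent to convergence of $G_\Pi(u)$ for each test function $u$. A family whose mean measures are uniformly bounded on each bounded interval is relatively compact.*

In particular, $\mathrm{Cox}(\Lambda)$ depends continuously on the law of $\Lambda$.

For an interval $I$ we have $\mathbb E\xi_B(I)\le|I|+\mu(B)$, and $\Pi_B$ is invariant under translation by $\mu(B)$. Hence, if $\mu(B_k)\to0$, the sequence $\Pi_{B_k}$ is relatively compact, and its limit points are stationary with intensity at most 1. Such limits have no fixed atoms. So $\Pi_{B_k}\to\Pi$ implies
$$\tilde F_{B_k}(t)\to\Pi\{\xi(0,t]>0\}.$$
This convergence is locally uniform, because $0\le\tilde F_B(t+s)-\tilde F_B(t)\le s+\mu(B)$.

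**Fact 2** ([B-D]). *If the functions $f_n$ are uniformly bounded and tend to 0 almost everywhere, then $\int f_n\,d\mu_{x[1,n]}\to0$ for almost every $x$.*

Indeed, one bounds $|f_n|$ by $\sup_{k\ge m}|f_k|$ for $n\ge m$, applies martingale convergence, and lets $m\to\infty$.

**Fact 3** (Pinsker's inequality). *If $S\supset[1,N]$, then*
$$\int\Big(\sum_a\big|\mu(a\mid y_S)-\mu(a\mid y_{[1,N]})\big|\Big)^2d\mu\le2\big(h_N-H(y_0\mid y_S)\big).$$

## The idea of the proof and the basic lemma

For $p\in(0,1]$, let $\Theta_p$ be the following operation on laws of point processes: retain each point independently with probability $p$, then multiply all positions by $p$. Thus
$$G_{\Theta_p\Pi}(u)=G_\Pi\big(p\,u(p\,\cdot)\big),\qquad\Theta_p\Theta_q=\Theta_{pq}.$$

We will show that, almost surely, $\Pi_{x[0,n)}$ is asymptotic to $\Theta_{g(x)}\Pi_{x[1,n)}$. Iterating, we find that every limit law lies in the range of $\Theta_{p_j(x)}$ for every $j$. Positive entropy gives $p_j(x)\to0$, and the following form of Mecke's theorem [Me] then applies.

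**Lemma 0.** *Suppose $\Pi=\Theta_{p_j}\Pi_j$ for all $j$, where $p_j\to0$ and each $\Pi_j$ is stationary with intensity at most 1. Then $\Pi\in\mathfrak C$.*

*Proof.* Let $\xi_j$ have law $\Pi_j$, and put $\Lambda_j=p_j\sum_{t\in\xi_j}\delta_{p_jt}$. This random measure is stationary with intensity at most 1. For $c_i\in[0,1]$ we have $|\prod(1-c_i)-e^{-\sum c_i}|\le\sum c_i^2$. Hence
$$\big|G_\Pi(u)-\mathbb Ee^{-\Lambda_j(u)}\big|\le p_j\,\mathbb E\Lambda_j(u^2)\le p_j\int u^2dt\to0 .$$
By Fact 1, a subsequence of $\Lambda_j$ converges in law to some $\Lambda$. This limit is stationary with intensity at most 1, and $\Pi=\mathrm{Cox}(\Lambda)$. ∎

To establish the thinning, we must show that the symbol preceding an occurrence of $B=x[1,n]$ is nearly independent of the surrounding occurrences of $B$. We cannot condition on all other coordinates, since these may determine the symbol. We therefore hide a small random fraction of the coordinates on the left, in cells which are longer than $B$ but much shorter than its return time. Each occurrence of $B$ is then unlikely to be hidden, whatever $B$ is.

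One choice of cells serves all lengths $n$ between $N$ and $e^{\sqrt N}$. The information which the visible coordinates add about the symbol is controlled by a difference $h_N-h_{N'}$. These differences telescope over successive ranges of lengths, and this yields almost sure convergence.

## The proof

Throughout this section $h>0$.

**Lemma 1.** *Let $\alpha\in(0,1)$, let $1\le N\le M$, and let $L$ be a positive multiple of $M$. There is a random finite set $S\subset\mathbb Z\setminus\{0\}$, independent of the process and taking finitely many values, such that:*

(a) *$S\supset[1,L]$;*

(b) *$\mathbb P\{J\not\subset S\}\le2\alpha$ for every interval $J\subset[-L,-M]$ of at most $M$ integers;*

(c) *$\mathbb E\big[h_N-H(y_0\mid y_S)\big]\le3\eta/\alpha$, where $\eta=h_N-h_{3L}+\frac NMH(\mathcal P)$.*

*In (c), the entropy is computed for each fixed value of $S$.*

*Proof.* Divide $[0,3L)$ into cells of length $M$. Independently, call each cell *late* with probability $\alpha$, and *early* otherwise. List the sites of the early cells from right to left, and after them the sites of the late cells from right to left. Let $S_i$ be the set of sites listed before $i$, and put $d_i=h_N-H(y_i\mid y_{S_i})$. By the chain rule,
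$$\sum_id_i=3Lh_N-H(y_{[0,3L)})\le3L(h_N-h_{3L}).$$

We always have $d_i\ge-H(\mathcal P)$. We have $d_i\ge0$ whenever $S_i\supset[i+1,i+N]$, and this holds unless $i$ is among the $N$ rightmost sites of its cell. There are $3LN/M$ such sites. Therefore
$$\sum_{i\in[L,2L),\ i\text{ late}}d_i\le3L\eta .$$
Taking expectations, we find a fixed $i\in[L,2L)$ with $\mathbb E[d_i\mid i\text{ late}]\le3\eta/\alpha$.

Let $S$ have the law of $S_i-i$ conditioned on $i$ being late. Then (c) holds. All sites to the right of a late site precede it in the list, which gives (a). In (b), the interval $J+i$ lies in $[0,3L)$, misses the cell of $i$, and meets at most two cells. It is contained in $S_i$ if these cells are early. ∎

The next lemma is a conditional form of the lower bound in the Ornstein–Weiss return time theorem [O-W]. We use the argument of Kontoyiannis [Ko].

**Lemma 2.** *For almost every $x$, with $B=x[1,n]$,*
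$$\mu_B\{y:\sigma^{-i}y\in B\text{ for some }1\le i\le e^{hn/2}\}\to0 .$$

*Proof.* Let $E_n$ be the set of $y$ such that $y[1+i,n+i]=y[1,n]$ for some $1\le i\le e^{hn/2}$. Given $i$ and $y_{(n,\infty)}$, at most one word $y[1,n]$ satisfies this equation, as one sees by solving it from right to left. The conditional probability of $y[1,n]$ given $y_{(n,\infty)}$ is $p_n(\sigma y)$. Thus
$$\mu\big(E_n\cap\{y:p_n(\sigma y)\le e^{-3hn/4}\}\big)\le e^{-hn/4}.$$
By (2) and the Borel–Cantelli lemma, $1_{E_n}\to0$ almost everywhere. Fact 2 gives the assertion with $\sigma^i$ in place of $\sigma^{-i}$.

The direction does not matter. Let $m_k$ be the measure of the union of $k$ consecutive translates of $B$. In either direction, the set of points of $B$ returning within $k$ steps has measure $\mu(B)+m_k-m_{k+1}$. ∎

**Lemma 3.** *For almost every $x$ the following holds, with $B=x[1,n]$, $A=x[0,n]$ and $p=g(x)$. For every $T>0$,*
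$$\int\prod_i(1-u_i1_A\circ\sigma^i)\,d\mu-\int\prod_i(1-pu_i1_B\circ\sigma^i)\,d\mu\longrightarrow0\tag{3}$$
*as $n\to\infty$, uniformly over sequences $u_i\in[0,1]$ that vanish for $|i|>T/\mu(B)$.*

*Proof.* **Step 1: the scales.** Put $N_1=100$ and $N_{j+1}=\lceil e^{\sqrt{N_j}}\rceil$, so that $N_{j+1}\ge N_j^2$. Fix $\alpha\in(0,1)$. Let $S^j$ be the random set given by Lemma 1 for
$$N=N_j,\qquad M=N_{j+1},\qquad L=N_{j+1}N_{j+3}.$$
Since $3L\le N_{j+4}$, the corresponding numbers $\eta_j$ satisfy
$$\sum_j\eta_j\le\sum_j\big(h_{N_j}-h_{N_{j+4}}\big)+H(\mathcal P)\sum_j\frac1{N_j}<\infty .$$
Define
$$D_j(y)=\mathbb E\sum_a\big|\mu(a\mid y_{S^j})-\mu(a\mid y_{[1,N_j]})\big|,$$
where the expectation is over $S^j$. By Jensen's inequality, Fact 3 and (c), we have $\int D_j^2\,d\mu\le6\eta_j/\alpha$. Hence $D_j\to0$ almost everywhere.

Let $j=j(n)$ be determined by $N_j\le n<N_{j+1}$. Since $0\le D_j\le2$, Fact 2 gives
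$$\int D_{j(n)}\,d\mu_{x[1,n]}\to0\tag{4}$$
for almost every $x$.

Fix $x$ satisfying (2), Lemma 2, and (4) for every rational $\alpha$. Put $a=x_0$, so that $\mu(a\mid x_{[1,N]})\to p$ as $N\to\infty$. From now on $N,M,L,S$ refer to $j(n)$. For large $n$,
$$N\le n<M,\qquad2M\le e^{hn/2},\qquad n+2T/\mu(B)\le e^{2hM}\le L .\tag{5}$$

**Step 2: replacing one factor at a time.** The difference in (3) equals
$$\sum_ku_k\int(p1_B-1_A)\circ\sigma^k\prod_{i<k}(1-pu_i1_B\circ\sigma^i)\prod_{i>k}(1-u_i1_A\circ\sigma^i)\,d\mu .$$
At most $2T/\mu(B)+1$ terms are nonzero. By stationarity, it suffices to show that
$$\Delta=\int\big(p-1_{\{y_0=a\}}\big)\,W^-W^+\,d\mu_B$$
tends to zero uniformly. Here
$$W^-=\prod_{i<0}(1-v_i1_B\circ\sigma^i),\qquad W^+=\prod_{i>0}(1-v_i1_A\circ\sigma^i),$$
and the $v_i\in[0,1]$ vanish for $|i|>2T/\mu(B)$.

**Step 3: hiding coordinates.** Call an index $i<0$ *visible* if $i\le-2M$ and $[i+1,i+n]\subset S$. Let $W_S^-$ be the product defining $W^-$, restricted to the visible indices.

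Fix $y$ and put $c_i=v_i1_B(\sigma^iy)$ and $\pi_i=c_i\prod_{i<k<0}(1-c_k)$. Then
$$1-W^-=\sum_{i<0}\pi_i\le1,\qquad1-W_S^-\ge\sum_{i\text{ visible}}\pi_i .$$
Consequently
$$0\le W_S^--W^-\le\sum_{i\text{ not visible}}\pi_i .$$
By (5) and (b), an index $i\le-2M$ with $v_i\ne0$ fails to be visible with probability at most $2\alpha$. So $\mathbb E(W_S^--W^-)\le2\alpha$ whenever $\sigma^iy\notin B$ for all $-2M<i<0$. By (5) and Lemma 2,
$$\mathbb E\int(W_S^--W^-)\,d\mu_B\le2\alpha+o(1),\tag{6}$$
uniformly in $(v_i)$.

**Step 4: conditioning.** For each value of $S$, the function $1_BW_S^-W^+$ depends only on $y_S$, by (a) and (5). Therefore
$$\Big|\int\big(p-1_{\{y_0=a\}}\big)W_S^-W^+d\mu_B\Big|\le\int\big|p-\mu(a\mid y_S)\big|\,d\mu_B .$$
On $B$ we have $y_{[1,N]}=x_{[1,N]}$. Averaging over $S$ and using (6), we obtain
$$|\Delta|\le2\alpha+o(1)+\big|p-\mu(a\mid x_{[1,N]})\big|+\int D_{j(n)}\,d\mu_B .$$
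The right side does not depend on $(v_i)$, and it tends to $2\alpha$ by (4). Letting $\alpha\to0$ through the rationals completes the proof. ∎

*Proof of Theorem 1.* Let $X_0$ be a shift-invariant set of full measure on which (2) and Lemma 3 hold and the limit defining $g$ exists and is positive. Fix $x\in X_0$. Relative compactness follows from Fact 1.

Use the notation of Lemma 3, and put $r_n=\mu(A)/\mu(B)$, so that $r_n\to p>0$. For a test function $u$, apply (3) with $u_i=u(i\mu(A))$. This gives
$$G_{\Pi_A}(u)-G_{\Pi_B}\big(p\,u(r_n\,\cdot)\big)\to0 .$$
Replacing $r_n$ by $p$ changes the second term by at most
$$\mu(B)\sum_i\big|u(r_ni\mu(B))-u(pi\mu(B))\big|,$$
which tends to zero by uniform continuity. Thus $\Pi_{x[1,n_k)}\to\Pi'$ implies $\Pi_{x[0,n_k)}\to\Theta_{g(x)}\Pi'$. Applying this at $\sigma^{j-1}x,\dots,\sigma x,x$, we obtain, for every $j$ and every sequence $n_k\to\infty$,
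$$\Pi_{x[j,n_k)}\to\Pi'\quad\Longrightarrow\quad\Pi_{x[0,n_k)}\to\Theta_{p_j(x)}\Pi' .\tag{7}$$

Now suppose that $\Pi_{x,n_k}\to\Pi$. For each $j$, let $\Pi_j$ be a limit point of $(\Pi_{x[j,n_k)})_k$. It is stationary with intensity at most 1, and $\Pi=\Theta_{p_j(x)}\Pi_j$ by (7). Since $p_j(x)\to0$, Lemma 0 gives $\Pi\in\mathfrak C$.

Formula (1) follows, and Jensen's inequality gives $\tilde F(t)\le1-e^{-t}$. Repelling with intensity $\epsilon$ can occur only at $t\le\log(1/\epsilon)$. If infinitely many blocks $x[0,n)$ repelled with this intensity, locally uniform convergence along a subsequence would contradict the last inequality. ∎

## Consequences for limit laws

*Proof of Theorem 3(1).* Let $E\subset X_0$ be a set of positive measure on which $\tilde F_x=\lim_n\tilde F_{x,n}$ exists. The map $x\mapsto\tilde F_x$ is measurable, with values in the compact metric space of 1-Lipschitz functions $[0,\infty)\to[0,1]$. Apply Poincaré recurrence to the preimages of a countable base of this space. For almost every $x\in E$, we obtain $j_m\to\infty$ such that
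$$\sigma^{-j_m}x\in E,\qquad\tilde F_{\sigma^{-j_m}x}\to\tilde F_x .$$

Fix such an $x$, and let $\mathrm{Cox}(\Lambda)$ be any limit point of $(\Pi_{x,n})$. Put $q_m=p_{j_m}(\sigma^{-j_m}x)$, which tends to 0 by (2). By (7), the law $\Theta_{q_m}\mathrm{Cox}(\Lambda)$ is a limit point at $\sigma^{-j_m}x$. Hence
$$1-\tilde F_{\sigma^{-j_m}x}(t)=\mathbb E\exp\big(-q_m\Lambda(0,t/q_m]\big).$$
Let $\mathcal I$ be the invariant sigma-field of $\Lambda$, and put $Z=\mathbb E(\Lambda(0,1]\mid\mathcal I)$. By the ergodic theorem, $\Lambda(0,s]/s\to Z$ almost surely. Letting $m\to\infty$ gives
$$\mathbb Ee^{-\Lambda(0,t]}=1-\tilde F_x(t)=\mathbb Ee^{-Zt}.$$
Since $Zt=\mathbb E(\Lambda(0,t]\mid\mathcal I)$, this is equality in the conditional Jensen inequality. It forces $\Lambda(0,t]=Zt$ almost surely for each $t$. By stationarity, $\Lambda=Z\,dt$.

The law of $Z$ is determined by its Laplace transform $1-\tilde F_x$. So all limit points coincide, and $\Pi_{x,n}$ converges to a mixed Poisson law.

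Mixed Poisson laws are fixed by every $\Theta_p$. By (7), if $\Pi_{x,n}$ converges to such a law, then $\Pi_{\sigma^{-1}x,n}$ converges to the same law. By ergodicity, the convergence holds almost everywhere and the limit does not depend on $x$. ∎

**Remark 1.** Suppose a limit (1) equals $1-e^{-t}$ at one point $t_0>0$. Equality in Jensen's inequality gives $\Lambda(0,t_0]=t_0$ almost surely. By stationarity, the limit then equals $1-e^{-t}$ at every multiple of $t_0$. For instance, $\min\{1-e^{-t},\frac12\}$ is not a limit law at a typical point, although it is concave and dominated by the exponential law.

In the same way, $\tilde F(t)\equiv1-e^{-t}$ forces $\Lambda=dt$. So at a typical point, along any subsequence, an exponential limit for the first visit implies a Poisson limit for all visits.

**Remark 2.** By [H-L-V], the limit laws $F$ for normalized return times correspond to those for hitting times through $\tilde F(t)=\int_0^t(1-F(s))\,ds$. Theorems 1–3 therefore classify these as well. Along the full sequence they are exactly the functions $F(t)=1-\mathbb E(Ze^{-Zt})$, $t>0$, with $Z\ge0$ and $\mathbb EZ\le1$.

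## Examples

In all the examples $w=(w_t)$ is a sequence of independent fair bits. Call a binary word of length $n$ *good* if it has no period $\le n/2$. The proportion of words that are not good is at most $2^{1-n/2}$.

**Lemma 4.** *For each $n$, let $v_n$ be a good word of length $n$. Let $C_n$ be an event of positive probability determined by a stationary process $z$, which is independent of $w$ and may depend on $n$. Put*
$$B_n=\{w[0,n)=v_n\}\cap C_n,\qquad\Lambda_n=2^{-n}\sum_t(1_{C_n}\circ\sigma^t)\,\delta_{t\mu(B_n)} .$$
*If $\Lambda_n\to\Lambda$ in law, then $\Pi_{B_n}\to\mathrm{Cox}(\Lambda)$.*

*Proof.* Fix $T$ and condition on $z$. Let $J$ be the set of $t$ with $|t|\mu(B_n)\le T$ and $\sigma^tz\in C_n$. For $t\in J$, let $I_t$ be the indicator of $\{w[t,t+n)=v_n\}$. It is independent of the family $(I_s)_{|s-t|\ge n}$.

By [A-G-G, Theorem 2], the total variation distance between $(I_t)_{t\in J}$ and independent Poisson variables of mean $2^{-n}$ is at most $4(b_1+b_2)$, where
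$$b_1=\sum_{|s-t|<n}\mathbb EI_s\,\mathbb EI_t,\qquad b_2=\sum_{0<|s-t|<n}\mathbb EI_sI_t .$$
Since $v_n$ is good, every term is at most $2^{-3n/2}$. Moreover, the mean of $2^{-n}|J|$ over $z$ is at most $2T+1$. Hence, on $[-T,T]$, the laws $\Pi_{B_n}$ and $\mathrm{Cox}(\Lambda_n)$ differ by $O(n2^{-n/2})$ in total variation. ∎

### Example 1 (proof of Theorem 2)

We take the product of $w$ with a generic binary process. Blocks will carry colors whose frequencies follow a prescribed environment. This develops the switching between subshifts in [D-L1, Example 2], credited there to Rudolph and Rothstein.

**A dense family of laws.** Let $\Lambda$ be as in Definition 1. Convolving it with a continuous, compactly supported approximate identity and then truncating, we approximate it in law by $\lambda_0(t)\,dt$. Here $\lambda_0$ is stationary, bounded and continuous, with mean $\theta\le1$. Let $\chi$ be an independent indicator of mean $\delta$, and put
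$$\lambda=(1-\delta)\lambda_0+\delta+(1-\delta)(1-\theta)\chi/\delta .$$
This process has mean 1 and is bounded away from 0 and $\infty$. It tends to $\lambda_0$ as $\delta\to0$.

Take independent copies $\lambda_1,\dots,\lambda_m$ of $\lambda$ and put $\rho_c=\lambda_c/(\lambda_1+\dots+\lambda_m)$. By the law of large numbers, $m\rho_1(t)\,dt\to\lambda(t)\,dt$ in law as $m\to\infty$. Thus the laws $\mathrm{Cox}(m\rho_1\,dt)$ are dense in $\mathfrak C$. Let $\mathfrak D$ be a countable dense family of them.

**The category argument.** Let $\mathcal M$ be the space of shift-invariant probability measures on $\{0,1\}^{\mathbb Z}$. The periodic measures are dense in $\mathcal M$, and the ergodic measures form a dense $G_\delta$ set [Pa]. For $\nu\in\mathcal M$, consider the process $(w_t,z_t)$, where $z$ has law $\nu$ and is independent of $w$. Its entropy is at least $\log2$, and it is ergodic if $\nu$ is.

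Fix a metric for convergence in law. For $\Pi\in\mathfrak D$ and $k\ge1$, let $\mathcal U(\Pi,k)$ be the set of $\nu$ with the following property: for some $n\ge k$, the $n$-blocks $B$ with $\Pi_B$ at distance less than $1/k$ from $\Pi$ have joint measure greater than $1-1/k$. This set is open, because $\Pi_B$ depends continuously on $\nu$ wherever $B$ has positive measure. We show that it is dense.

Let $\Pi=\mathrm{Cox}(m\rho_1\,dt)$. Fix a periodic measure, given by a word $W$ which we may assume contains a 0. With exponents denoting repetition, put
$$U_c=W^K\,0\,1^{|W|+c}\,0^{m+1-c}\qquad(1\le c\le m).$$
These words have a common length $q$. For large $K$, every invariant measure carried by their concatenations is as close as we wish to the given periodic measure. Fix such a $K$. The longest run of ones in $U_c$ shows that any $q$ consecutive symbols of $U_c^\infty$ determine both $c$ and the phase modulo $q$.

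For $n\ge q$, put $\tau=2^{-n}/(mq)$. Tile $\mathbb Z$ by intervals of length $n^2q$, with a uniformly random phase independent of $\rho$. Given $\rho$ and the tiling, color the intervals independently, giving the interval that starts at $t$ the color $c$ with probability $\rho_c(t\tau)$. Fill each interval of color $c$ with $U_c^{n^2}$. This defines $\nu_n\in\mathcal M$.

Let $C$ be one of the $mq$ words of length $n$ occurring in the sequences $U_c^\infty$, and let $c$ be its color. By symmetry each color has probability $1/m$. The window $[0,n)$ meets two intervals with probability at most $1/n$. Hence $\nu_n(C)=1/(mq)+O(1/n)$. For a good word $v$, the block $B=(v,C)$ therefore has measure $\tau(1+o(1))$, and these blocks have joint measure tending to 1.

The word $C$ occurs $n^2+O(n)$ times inside each interval of color $c$, and never inside an interval of another color. At most $n$ occurrences cross each boundary. So for a test function $f$,
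$$\Lambda_n(f)=n^22^{-n}\sum_tf(t\tau)+o(1),$$
where $t$ runs over the left endpoints of the intervals of color $c$.

The points $t\tau$ for consecutive intervals are $n^22^{-n}/m$ apart. Given $\rho$ and the tiling, the main term thus has mean equal to a Riemann sum for $\int f\,m\rho_c\,dt$, and variance $O(n^22^{-n})$. Hence $\Lambda_n\to m\rho_c\,dt$ in law, and this law does not depend on $c$.

By Lemma 4, $\Pi_B\to\Pi$ for every choice of the blocks $B$ as $n\to\infty$, hence uniformly in that choice. So $\nu_n\in\mathcal U(\Pi,k)$ for large $n$, which proves density.

By Baire's theorem, some ergodic $\nu$ belongs to all the sets $\mathcal U(\Pi,k)$. Given any $\Pi\in\mathfrak C$, we can then choose increasing $n_k$ such that $\Pi_{x,n_k}$ is within $2^{-k}$ of $\Pi$ outside a set of measure $2^{-k}$. The Borel–Cantelli lemma gives the first assertion of Theorem 2. For almost every $x$, the set of limit points is closed and contains $\mathfrak D$. By Theorem 1 it equals $\mathfrak C$. ∎

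### Example 2 (proof of Theorem 3(2))

Now every length must be controlled. As a block grows, it meets a new random factor in its rate of occurrence, while the previous factor is averaged out by the longer observation time. We make these two changes happen at nearly the same length, so that with high probability exactly one factor is present.

**Lazy processes.** Take independent pairs $(\theta_t,a_t)$, where $\theta_t$ is uniform on $[0,1]$ and the label $a_t$ is independent of $\theta_t$ with a prescribed law. The *lazy process of range $T$* has value $a_s$ at time $t$, where $s$ maximizes $\theta$ over $[t,t+T)$. Call it *steady* on an interval if this $s$ is constant there. It is steady on an interval of length $n$ with probability at least $1-2n/T$. Its value at a given time has the prescribed law and is independent of all the $\theta$'s.

**The construction.** Choose functions $\zeta_i\ge0$ of mean 1 on $\mathbb Z_i=\{0,\dots,i-1\}$ whose distributions converge to that of $Z$. For example, let $\zeta_i(a)$ be the $a/i$-quantile of $Z$ for $a\ge1$, and choose $\zeta_i(0)$ to make the mean 1. This is possible because $\mathbb EZ\le1$.

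Group the *levels* $k\ge1$ into *rounds* $I_i=[i^2,(i+1)^2)$, $i\ge1$. Put
$$n_k=2^{k^2},\qquad T_k=\lceil2^{n_k/2}\rceil .$$
For all $i\ge1$, take the following lazy processes, independent of each other and of $w$:

- $J_i$, uniform on $I_i$, of range $T_{(i+2)^2}$;
- for $k\in I_i$, a process $\gamma_k$ with law $\zeta_i/i$ and a uniform process $\gamma_k'$, both on $\mathbb Z_i$ and of range $T_{k-1}$;
- for $k\in I_{i+1}$, a process $s_k$, uniform on $\mathbb Z_i$, of range $T_k$.

The *color* of level $k\in I_i$ at time $t$ is
$$c_k(t)=\begin{cases}\gamma_k(t)+s_{J_{i+1}(t)}(t)\pmod i&\text{if }J_i(t)=k,\\ \gamma'_k(t)&\text{otherwise.}\end{cases}$$
Let $r(t)$ be the number of consecutive ones of $w$ ending at $t$. If $r(t)=k^2+a$ with $k\ge1$ and $0\le a\le2k$, let $b_t$ be the indicator of $\{c_k(t)=a\}$. If $r(t)=0$, put $b_t=0$.

The process $x_t=(w_t,b_t)$ has entropy at least $\log2$. It is a factor of an independent process, so it is isomorphic to a Bernoulli shift [O]. By Theorem 3(1), it suffices to prove that $\Pi_{x,n}\to\mathrm{Cox}(Z\,dt)$ for almost every $x$ with $w_0=0$.

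For such an $x$, the word $v=w[0,n)$ determines $r$ on $[0,n)$. So the cylinder $B=x[0,n)$ has the form $\{w[0,n)=v\}\cap C$, where $C$ is an event determined by the colors on $[0,n)$. We shall apply Lemma 4.

**What a typical block sees.** Define $l$ and $i$ by $n_{l-1}\le n<n_l$ and $l\in I_i$. Almost surely, for all large $n$:

- $v$ is good and $\mu(B)\ge8^{-n}$;
- the longest run of ones in $v$ has length at least $(l-2)^2$ and less than $(l+1)^2$.

Both follow from the Borel–Cantelli lemma. For the first, note that there are only $4^n$ blocks. For the second, the probability that $w[0,n_{l-1})$ has no run of length $(l-2)^2$ is at most $\exp(-2^{2l-4}/l^2)$ for large $l$. The probability that $w[0,n_l)$ has a run of length $(l+1)^2$ is at most $2^{-2l-1}$.

Thus $C$ involves only levels $k\le l$, and each level $k\le l-3$ is tested against all its possible colors.

Among the lazy processes that enter the colors of levels $\le l$, call $J_{i-2},\dots,J_{i+1}$ and the $s_k$ with $k\ge l$ *slow*. Call the others *fast*. The fast ones have range at most $T_{l-1}\le2^{n/2}+1$. Let $\mathcal S$ be the sigma-field generated by all the variables underlying the slow processes.

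Call a level $k$ *recent* if $(i-3)^2\le k\le l$. Let $E$ be the event that all lazy processes entering the colors of recent levels are steady on $[0,n)$. Write $E=E'\cap E''$, where $E'$ concerns the fast processes and $E''$ the slow ones.

There are $O(i)$ such processes, each of range at least $T_{(i-3)^2-1}$, whereas $n<2^{(i+1)^4}$. Hence $\mathbb P(E^c)\le n^{-3}$ for large $n$. By Markov's inequality and the Borel–Cantelli lemma, for almost every $x$ and all large $n$,
$$\mathbb P(E^c\mid C)=\mathbb P(E^c\mid B)\le1/n .\tag{8}$$

On $E$ the recent colors are constant on $[0,n)$. Therefore
$$C\cap E=C_{\rm old}\cap E\cap\{c_k(0)\in D_k\text{ for all recent }k\}.$$
Here $C_{\rm old}$ concerns only rounds $\le i-4$, and so only fast processes. The sets $D_k$ are nonempty, and they are singletons for $k\le l-3$. For $k\in I_i$ with $k>l$, put $D_k=\mathbb Z_i$.

**The conditional rate.** For $j\in\{i-1,i\}$, write $k=J_j(0)$ and $k'=J_{j+1}(0)$. Put $Y_j=1$ if $k'<l$, and otherwise
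$$Y_j=\frac1{|D_k|}\sum_{a\in D_k}\zeta_j\big(a-s_{k'}(0)\big).$$
The variable $Y=Y_{i-1}Y_i$ is $\mathcal S$-measurable and independent of $E''$. It has mean 1, since given the $J$'s its two factors are independent with mean 1.

Condition on $\mathcal S$, on all the $\theta$'s, on all the $J$'s, and on the processes entering rounds $\le i-4$. This determines $C_{\rm old}\cap E$. The recent colors at time 0 are now independent. Each is uniform unless it is shifted by a slow $s_{k'}$, which can happen only in rounds $i-1$ and $i$. So the conditional probability that all of them lie in their sets $D_k$ is a constant times $Y$.

Since $C_{\rm old}\cap E'$ is independent of $\mathcal S$, it follows that
$$\mathbb P(C\cap E\mid\mathcal S)=\kappa\,Y1_{E''}\tag{9}$$
for a constant $\kappa$. Taking expectations and using (8), we get $\kappa=(1+o(1))\mathbb P(C)$.

We next find the law of $Y$.

- If $J_i(0)\le l-3$, then $Y_{i-1}=1$, and $Y_i$ is $\zeta_i$ evaluated at a uniform point.
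- If $J_i(0)>l$ and $J_{i-1}(0)\le l-3$, then $Y_i=1$, and $Y_{i-1}$ is $\zeta_{i-1}$ evaluated at a uniform point.

The remaining cases have probability $O(1/i)$. Hence $Y\to Z$ in law.

**Convergence of the directing measures.** Let $f$ be a test function. Recall that $\mu(B)=2^{-n}\mathbb P(C)$ and
$$\Lambda_n(f)=2^{-n}\sum_tf(t\mu(B))\,1_C\circ\sigma^t .$$
By (8), replacing $C$ by $C\cap E$ changes this sum by $o(1)$ in $L^1$.

After this replacement, the summands are $(n+T_{l-1})$-dependent given $\mathcal S$. The mean of the conditional variance is therefore at most a constant times
$$4^{-n}\mu(B)^{-1}(n+T_{l-1})\,\mathbb P(C)=2^{-n}(n+T_{l-1})\to0 .$$
So we may replace the sum by its conditional mean, given by (9). We may also omit $1_{E''}$, because $\mathbb E[Y(1-1_{E''})]=1-\mathbb P(E'')\to0$. Thus
$$\Lambda_n(f)-\mu(B)\sum_tf(t\mu(B))\,Y\circ\sigma^t\to0\quad\text{in probability.}$$

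Only times $|t|=O(8^n)$ contribute. The processes $J_{i-1},J_i,J_{i+1}$ and the slow $s_k$ with $k>l$ all have range at least $T_{l+1}\ge16^n$. With probability tending to 1, they are all constant over these times and $J_i(0)\ne l$. On this event $Y\circ\sigma^t=Y$ for all contributing $t$.

Therefore $\Lambda_n(f)\to Z\int f\,dt$ in law, and Lemma 4 completes the proof. ∎

Taking $Z=0$ gives a process isomorphic to a Bernoulli shift with $\tilde F_{x,n}\to0$ almost surely along *all* lengths. In [D-L1] and [D-L2] this was obtained along a sequence of upper density 1.

### Example 3 (there is no speed of decay)

Let $s(n)$ be any positive sequence tending to 0. Choose integers $n_k$ and primes $P_k$ such that
$$10^{k+1}n_k\le P_k\le2\cdot10^{k+1}n_k,\qquad n_{k+1}\ge P_k,\qquad s(n_k)<10^{-k-2}.$$
On the alphabet $\{0,1,2,3\}$, let $V_k=0\,2^{n_k}\,3\,2^{n_k}\,0$, with exponents denoting repetition. Place copies of $V_k$ along $\mathbb Z$ with period $P_k$, using independent uniform phases.

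Almost surely each site is covered by finitely many copies. A covered site displays the symbol from the copy of highest index, and an uncovered site $t$ displays $w_t$. The process is a factor of the product of $w$ with an ergodic rotation, so it is ergodic. Uncovered sites have density greater than $1/2$, so the entropy is positive.

Let $n\in[n_k/2,n_k]$, and let $B$ be one of the $n$ blocks of length $n$ consisting of 2's and a single 3. Because of the terminal zeros, any stretch of 2's and 3's comes from a single copy. Hence $B$ occurs only in copies of $V_{k'}$ with $k'\ge k$, at most once in each.

A copy of $V_k$ is undamaged with probability $1-o(1)$, and $\sum_{k'>k}1/P_{k'}=o(1/P_k)$. So, uniformly in $B$ as $k\to\infty$,
$$\mu(B)=\frac{1+o(1)}{P_k},\qquad\tilde F_B(1)\to1 .$$
These blocks repel with intensity approaching the maximal value $e^{-1}$. For each such $n$ and large $k$, their joint measure exceeds $10^{-k-2}$.

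At $n=n_k$ this measure is greater than $s(n)$, which answers Question 1 of [D-L1] in the negative. Since $n_k10^{-k}\to\infty$, the measures of the sets of repelling $n$-blocks are also not summable in $n$.

## Questions

**Question 1.** Does Theorem 1 hold for the centered blocks $x[-n,n]$? By stationarity, its version in measure does. Our almost sure argument needs a fixed endpoint.

**Question 2.** Example 1 has a large zero entropy factor. Which members of $\mathfrak C$ are almost sure limits, along a fixed subsequence, for processes isomorphic to Bernoulli shifts?

**Question 3.** Lemma 3 concerns visits in a bounded normalized time window. Question 3 of [D-L1], studied in [D-G], asks for approximate independence from all return times at once. It is not answered here. Can the random set of Lemma 1 be adapted to it?
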